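# Causal, radially stable spheroidal stars and the limiting redshift in Einstein–Maxwell–Gauss–Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charged spheroidal solutions of five-dimensional Einstein–Maxwell–Gauss–Bonnet gravity are extended to a class that contains an arbitrary rational function and is elementary in every Lovelock theory. The radial pulsation equation is derived for the same theories. In the critical dimension $D=2N+1$, where $N\ge2$ is the Lovelock order, the class is proved to contain causal, radially stable stars with arbitrarily large surface redshift and with radius arbitrarily close to the horizon radius. We then bound the redshift of all causal, radially stable stars with non-increasing mean density and moderate charge, and show that the new solutions saturate the bound asymptotically. For neutral stars of radius $R$ in five dimensions, the limiting redshift is $1+z\sim 8\cdot3^{-1/3}(\alpha/R^2)^{2/3}$ as $R^2/\alpha\to0$.

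## I. Introduction

Hansraj [1] integrated the five-dimensional Einstein–Maxwell–Gauss–Bonnet (EMGB) equations for the spheroidal geometries of Vaidya and Tikekar [2] and of Finch and Skea [3]. The key step was to choose the electric field so as to lower the order of the isotropy equation. Plots at one set of parameter values suggested that the Gauss–Bonnet term can restore causality. Spheroidal stars have also been found in pure Lovelock gravity [4] and in neutral Gauss–Bonnet gravity [5]. Further charged solutions appear in [6–8], and the static equations of a general Lovelock theory are treated in [9,10]. As far as we know, none of these exact models has been proved stable against radial pulsations. The lack of a Chandrasekhar test for the theory was noted in [11].

A related line of work concerns compactness [9,12–14]. Wright [13] showed that five-dimensional stars of uniform density can approach their horizon when the coupling $\alpha$ is positive. Such stars have infinite sound speed, and "stable" there refers to equilibrium with finite pressure. In the regularised four-dimensional theory, near-horizon stars and radial modes have been studied numerically [15,16]. These works leave open whether causality and dynamical stability restore a gap between stars and black holes in five dimensions.

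We show that they do not, and we determine the limit they impose instead. Let $c\le1$ bound the sound speed, and let $\gamma$ be the radius times the surface gravity. In five dimensions we obtain

$$\limsup_{z\to\infty}\,(1+z)^3\gamma^2\le\tfrac{32}{3}\,c^2 .$$

Exact solutions show that the constant cannot be lowered. Exact barotropic solutions reach every positive value below $\frac{15}{2}c^2$.

Section II recalls the theory. Section III gives the equilibrium and pulsation equations and the physical requirements. The solutions are constructed in Section IV, and the bound is proved in Section V.

## II. Gauss–Bonnet and Lovelock gravity

Consider Lovelock gravity [17] of order $N$ in $D=n+2$ dimensions, with $n\ge2$, $D\ge2N+1$ and no cosmological constant. In spherical symmetry the couplings enter through

$$W(\psi)=\sum_{k=1}^Na_k\psi^k,\qquad \Omega=\psi W_\psi,\qquad Y=\tfrac{n+1}{2}W-\Omega .\tag{1}$$

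We assume $a_1=1$, $a_k\ge0$ and $a_N>0$. The theory of [1] has $n=3$, $W=\psi+2\alpha\psi^2$ and $Y=\psi$.

For a metric $g_{AB}dx^Adx^B+r^2dS_n^2$, put $\psi=(1-\nabla^Ar\nabla_Ar)/r^2$. The field equations on the two-dimensional orbit space are [18]

$$-\frac{nW_\psi}{r}\left(\nabla_A\nabla_Br-g_{AB}\Box r\right)-nYg_{AB}=T_{AB}.\tag{2}$$

The angular equation follows from conservation of energy–momentum.

The coefficients of $Y$ are non-negative, $\deg Y\le n/2$, and $\deg W_\psi\le(n-1)/2$. Also $\Omega/W$ is non-decreasing. Hence, for $\psi>0$,

$$\psi W_{\psi\psi}\le(N-1)W_\psi,\qquad 2\psi Y_\psi\le nY,\qquad \frac{W_\psi}{\psi^{(n-1)/2}},\ \frac{Y}{\psi^{n/2}},\ \frac Y\Omega\ \text{ are non-increasing}.\tag{3}$$

If $D\ge2N+2$, then $Y/\Omega\ge1/(2N)$. If $D=2N+1$, the leading term of $Y$ cancels and $Y/\Omega\to0$ as $\psi\to\infty$.

## III. Field equations for charged spheres

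### A. Equilibrium

Write

$$ds^2=-y^2dt^2+v^{-2}dr^2+r^2dS_n^2,\qquad u=1-v^2=r^2\psi .$$

The fluid has density $\rho$, pressure $p$ and enclosed charge $q$, and the electric field is $E=q/r^n$. Primes denote $d/dr$. Define

$$w=\rho+p,\qquad f=\frac{qq'}{r^{2n}},\qquad h=\frac{v^2y'}{ry},\qquad H=W_\psi h,\qquad \chi=\frac yv,\qquad G=\chi H .$$

Equation (2) and the conservation law become

$$\rho+\tfrac12E^2=nY-\frac{nW_\psi vv'}{r},\qquad p-\tfrac12E^2=n(H-Y),\qquad p'+w\frac{y'}{y}=f .\tag{4}$$

The proper charge density is $vq'/r^n$. Adding the first two equations, and then eliminating $p$ from the third, gives

$$w=\frac{nW_\psi v^2}{r}\frac{\chi'}{\chi},\qquad G'=\chi\left(Y'+\frac{E^2}{r}\right).\tag{5}$$

The second relation is the condition of pressure isotropy.

Two corrections to the arXiv version of [1] are built in here. Gauss's law in five dimensions involves $r^3E$ rather than $r^2E$. The $E^2$ term in the isotropy equation of [1] is also twice what its pressure equations imply. The metrics found there remain solutions once $E^2$ is doubled, but the matter variables change.

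### B. Radial pulsations

We extend Chandrasekhar's analysis [19]; see [20] for charged stars in general relativity. Let $e_0,e_1$ be the comoving orthonormal frame, $\hat r$ the areal radius and $\mathsf a$ the fluid acceleration. Put $U=e_0\hat r$ and $\Gamma=e_1\hat r$, so that $\psi=(1+U^2-\Gamma^2)/\hat r^2$. Equation (2) and the Euler equation give

$$e_0\Gamma=\mathsf aU,\qquad e_0U=\mathsf a\Gamma-X,\qquad w\,\mathsf a=\frac{q\,e_1q}{\hat r^{2n}}-e_1p,$$

where $X=\hat r\,(p-\frac12E^2+nY)/(nW_\psi)$.

Label each shell by its equilibrium radius, so that $\hat r=r+\xi$, and let $\Delta$ denote a Lagrangian perturbation. Charge is conserved, so $\Delta q=0$. We set $\Delta p=c_s^2\Delta\rho$, where $c_s$ is the adiabatic sound speed, and write $\nu'=y'/y$.

The first equation gives $\Delta\Gamma=v\nu'\xi$. The proper length element is $(1+\xi')dr/\Gamma$. Energy conservation and the definition of $\psi$ therefore yield

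$$\Delta\rho=-\frac{wy}{r^n}\zeta',\qquad \Delta\psi=-\frac{2(\psi+h)}{r}\xi,\qquad \zeta:=\frac{r^n\xi}{y}.$$

It follows that

$$\Delta(\mathsf a\Gamma)=-\frac{v^2}{w}\left[(\Delta p)'+\nu'\Delta p+\frac{2nf}{r}\xi\right]+v^2\nu'\left(\frac nr+\nu'\right)\xi,$$

$$\Delta X=h\xi+\frac{r\,\Delta p}{nW_\psi}+\frac{E^2-2(\psi+h)(Y_\psi-hW_{\psi\psi})}{W_\psi}\,\xi .$$

Subtract, using (5) and the identity $2Y_\psi=(n-1)W_\psi-2\psi W_{\psi\psi}$. The result is the pulsation equation

$$\frac{\xi_{tt}}{y^2}=-\frac{v^2}{wy\chi}(y\chi\,\Delta p)'+V\xi,$$

$$V=\frac{r^2h^2}{v^2}+\frac{(4h+2\psi)Y_\psi-2h^2W_{\psi\psi}-E^2}{W_\psi}-\frac{2nv^2f}{wr}.\tag{6}$$

For $n=2$, $W=\psi$ and $q=0$ this is Chandrasekhar's equation. The boundary conditions are $\zeta=O(r^{n+1})$ at the centre and $\Delta p=0$ at the surface $r=R$. The squared frequencies are the stationary values of

$$\mathcal E[\zeta]=\int_0^R\frac{wy^3}{vr^n}\left(c_s^2\zeta'^2-\frac{V}{v^2}\zeta^2\right)dr\tag{7}$$

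divided by $\int_0^R wy\,v^{-3}r^{-n}\zeta^2dr$.

### C. Physical requirements and matching

Fix $0<c\le1$. We call a star *admissible* if it satisfies the following conditions.

1. It is smooth on $[0,R]$, with a regular centre and $y,v>0$.
2. $\rho>0$ and $p\ge0$ for $r<R$, and $p(R)=0$.
3. $\psi$ is positive and non-increasing. This is Buchdahl's hypothesis [21] on the mean total density.
4. $E^2\le nY$. A degenerate horizon has $E^2=2nY$, so this keeps the charge away from extremality.
5. $0\le c_s\le c$.
6. $\mathcal E[\zeta]\ge0$ for all smooth $\zeta=O(r^{n+1})$.

It is *strictly stable* if $\mathcal E[\zeta]>0$ for all such $\zeta\ne0$. With a subscript $R$ denoting surface values, (4) gives

$$H\ge\tfrac12Y,\qquad \tfrac12Y_R\le H_R\le Y_R.\tag{8}$$

The exterior is the asymptotically flat charged solution [22]:

$$y^2=v^2=\mathcal F=1-r^2\psi,\qquad W(\psi)=\frac{m}{r^{n+1}}-\frac{Q^2}{n(n-1)r^{2n}} .$$

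Continuity of $q$, $v$ and $y$ fixes $Q$, $m$ and $y_R=v_R$. Since $p(R)=0$, equation (4) makes $y'$ continuous as well. Both fundamental forms then match, so there is no surface layer. Define

$$1+z=\frac1{v_R},\qquad \gamma=\tfrac12R\mathcal F'(R)=R^2h_R=\frac{u_RH_R}{\Omega_R},\qquad L=(1+z)^3\gamma^2 .\tag{9}$$

To locate the horizon of the continued exterior, note that $\mathcal F$ has the sign of $M(r)-m$, where

$$M=r^{n+1}W(r^{-2})+\frac{Q^2}{n(n-1)r^{n-1}},\qquad M'=2r^n\left[Y(r^{-2})-\frac{Q^2}{2nr^{2n}}\right].$$

Condition 4 and (3) give $M'>0$ for $r\ge R$. As $v_R\to0$ and $r/R\to1$, we have $M'\sim2R^nH_R$ and $M(R)-m\sim R^{n-1}W_\psi(\psi_R)v_R^2$. So if $v_R\to0$ and $v_R^2/\gamma\to0$, there is a non-degenerate outer horizon radius $R_h$, and

$$1-\frac{R_h}{R}\sim\frac{v_R^2}{2\gamma}=\tfrac12L^{-2/3}\gamma^{1/3}.\tag{10}$$

Moreover $\mathcal F/r^2$ is then increasing at $R$, so the star lies inside a photon sphere.

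## IV. Generalised Vaidya–Tikekar ansatz

The spheroidal ansatz $v^2=(1+ar^2)/(1+br^2)$ of [1] is equivalent to $\psi=bv^2-a$. This suggests using $v$ as the coordinate and prescribing $\psi(v)$.

Let $\psi(v)$ be any smooth function with $\psi>0$ and $\psi_v>0$ on $[v_R,1]$. The centre is at $v=1$, and

$$r^2=\frac{u}{\psi(v)},\qquad v'=-\frac{us}{rv},\qquad s:=\left(1+\frac{u\psi_v}{2v\psi}\right)^{-1}\in(0,1].$$

For a constant $\epsilon\in[0,1]$, choose

$$E^2=-\epsilon\,rY'=2\epsilon\,\psi Y_\psi(1-s).\tag{11}$$

The value $\epsilon=1$ extends the choice made in [1], and $\epsilon=0$ gives a neutral star. Condition 4 holds by (3).

Put $\omega=s\Omega$ and $\Pi=Y-E^2/(2n)$. The field equations and matching conditions reduce to a linear system,

$$y_v=-\frac G\omega,\qquad G_v=(1-\epsilon)\frac{Y_v}{v}\,y,\qquad y(v_R)=v_R,\quad G(v_R)=\Pi(v_R),\tag{12}$$

together with

$$\rho=n(\omega+\Pi),\qquad p=n\left(\frac{vG}{y}-\Pi\right).\tag{13}$$

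For $\epsilon=1$ the function $G$ is constant, and

$$y=v_R-\Pi(v_R)\int_{v_R}^v\frac{dv}{\omega}.\tag{14}$$

If $\psi(v)$ is rational, so is $\omega$. **Every rational $\psi(v)$ of this kind thus gives an elementary solution, in every Lovelock theory and dimension.** The centre is regular whenever $y(1)>0$, because $v$ is a smooth function of $r^2$ and $E$ is $r$ times a smooth function of $r^2$.

Let

$$J=\int_0^1(1-t^2)^{(n-1)/2}dt,$$

so that $J=2/3$ in five dimensions.

**Theorem 1.** *Let $D=2N+1$ with $N\ge2$, and fix $c\in(0,1]$ and $\epsilon\in[0,1]$. There are families of admissible, strictly stable stars (11)–(13) with rational $\psi(v)$, of each of the following kinds:*

*(a) barotropic stars with exactly the Vaidya–Tikekar geometry;*

*(b) barotropic stars with $L\to L_0$, for any $0<L_0<(2N+1)c^2/J$;*

*(c) stratified stars with $0<dp/d\rho<c_s^2=c^2$ and $L\to L_0$, for any $0<L_0<4N^2Jc^2$.*

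*In each family $\rho$ and $p$ decrease strictly outwards, $p/\rho\to0$ uniformly, $R\to0$ and $z\to\infty$. In (b) and (c), also $R/R_h\to1$.*

Here *barotropic* means that $c_s^2$ equals the equilibrium ratio $dp/d\rho$. The proof occupies the rest of this section.

### A. Matter profiles and a stability criterion

Take

$$\psi=\psi_0F(v),\qquad F=1+\int_0^v2t\,\phi(t)\,dt,\qquad \varrho:=sF^N=\frac{F^{N+1}}{F+u\phi},$$

with $\phi>0$ bounded in $C^1[0,1]$. We consider families for which

$$\psi_0\to\infty,\qquad v_R\to0,\qquad \theta:=\gamma/v_R\to0,\qquad F_v\le C\varrho_v\ \text{ on }[0,1].\tag{15}$$

All estimates below are uniform on $[v_R,1]$. The letter $C$ denotes constants that depend only on $N$ and these bounds.

Write $\Omega_0=\Omega(\psi_0)$. By (9), $\gamma\sim\gamma_0:=\Pi(0)/\Omega_0$. The number $\gamma_0$ is independent of $v_R$ and comparable to $Y(\psi_0)/\Omega_0$, so it tends to zero. Since the leading term of $\Omega$ dominates,

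$$\omega\sim\Omega_0\varrho,\qquad \omega_v\sim\Omega_0\varrho_v,\qquad Y,\ \Pi,\ \frac{Y_v}{v}=O(\gamma\Omega_0),\qquad \Pi_v=O(\gamma\Omega_0\varrho_v).$$

Set $\hat y=y/v_R$ and $\hat G=G/H_R$. Then (12) reads $\hat y_v=O(\theta)\hat G$ and $\hat G_v=O(v_R)\hat y$, with initial values 1. Gronwall's inequality gives $\hat y,\hat G\to1$. In particular $y>0$ and $H=vG/y\sim\theta\Omega_0v$.

Equation (12) also gives

$$H_v=\frac Gy\left(1+\frac H\omega\right)+(1-\epsilon)Y_v\sim\theta\Omega_0 .$$

From (13) we conclude that

$$p_v\sim n\theta\Omega_0,\qquad \rho_v\sim n\Omega_0\varrho_v,\qquad \frac{dp}{d\rho}\sim\frac{\theta}{\varrho_v},\qquad \frac p\rho=O(\theta).\tag{16}$$

Thus conditions 1–4 hold, and $\rho$ and $p$ decrease strictly outwards. It remains to check causality and stability.

**Lemma.** *Put $k=\sup c_s^{-2}$ and*

$$K(v)=\int_v^1\frac{t^2(1-t^2)^{N-1}}{c_s^2\varrho^2}\,dt .$$

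*There is a constant $C$ such that the stars are eventually strictly stable whenever*

$$\limsup\,\bigl[L\,K(v_R)+Ck\theta\bigr]<1.\tag{17}$$

*Proof.* In the variable $v$, equation (7) becomes

$$\mathcal E=\int_{v_R}^1\frac{wy^3}{v^2r^{2N}}\left(c_s^2us\,\zeta_v^2-\frac{V}{\psi s}\zeta^2\right)dv .$$

Up to a positive constant factor, $wy^3r^{-2N}\sim\varrho F^Nu^{-N}$.

To estimate $V$, note that $h/\psi=H/\Omega\sim\theta vF^{-N}$ and $Y_\psi/W_\psi=O(\gamma)$. By (11),

$$\frac{v^2f}{r\psi}=-\frac{vs}{2}(E^2)_v+\frac{nv^2E^2}{u}=O(\gamma\Omega_0),$$

while $w\sim n\Omega_0\varrho$. Dropping the two non-positive terms in the middle fraction of (6), we obtain

$$\frac V\psi\le(1+o(1))\,\theta^2uF^{-2N}+C\gamma .$$

Let $\mathcal D=\int c_s^2\varrho^2u^{1-N}v^{-2}\zeta_v^2\,dv$. Up to a positive factor, $\mathcal E$ is at least

$$\mathcal D-\int_{v_R}^1\left[(1+o(1))\theta^2u^{1-N}+C\gamma u^{-N}\right]\frac{\zeta^2}{v^2}\,dv .$$

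Since $\zeta$ vanishes at $v=1$, the Cauchy–Schwarz inequality gives $\zeta^2\le K(v)\mathcal D$. Furthermore $K(v)\le Cku^N$, and hence $u^{1-N}K(v)\le K(v_R)+Ckv^2$. The subtracted integral is therefore at most

$$\left[(1+o(1))\frac{\theta^2}{v_R}K(v_R)+Ck(\theta^2+\theta)\right]\mathcal D .$$

As $\theta^2/v_R=L$, the lemma follows. ∎

### B. Vaidya–Tikekar case

Take $\phi=\beta$, a constant in $(0,1]$, and $c_s^2=dp/d\rho$. Then $\varrho=(1+\beta v^2)^{N+1}/(1+\beta)$, so

$$F_v\le(N+1)\beta v\le\varrho_v\le C\beta .$$

Choose $v_R^2=\gamma_0/(\beta c^2)$. Then (15) holds, and (16) gives $c_s^2\le(1+o(1))c^2/(N+1)<c^2$.

We also have $k\le C\beta/\theta$ and $K\le Ck$. The left side of (17) is therefore at most $C\beta^2c^2+C\beta$, with $C$ independent of $\beta$. A small fixed $\beta$ proves (a).

In this case $\varrho_v$ vanishes at $v=0$. By (16), causality then keeps $v_R^2/\gamma$ away from zero. To reach the horizon we use profiles containing odd powers of $v$.

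### C. Barotropic stars near the horizon

Define

$$\Phi(v)=\frac{2}{u^N}\int_v^1t^2(1-t^2)^{N-1}dt .$$

This function is rational, with its only pole at $v=-1$. In five dimensions,

$$\Phi=\frac{2(2+4v+6v^2+3v^3)}{15(1+v)^2}.$$

Differentiation shows that

$$\phi_1:=\frac{\Phi_v}{2v}=\frac{N\Phi-v}{u}.$$

Now $N\Phi$ is a weighted mean of $t$ over $[v,1]$, so $\phi_1>0$ for $v<1$. Its limit at $v=1$ is $1/(2N+2)$.

Take $F=1+\mu[\Phi(v)-\Phi(0)]$. Expanding in $\mu$, we have in $C^1[0,1]$

$$\varrho=1+\mu\,[v-N\Phi(0)]+O(\mu^2).$$

Given $L_0$ as in (b), pick $c_1<c$ with $L_0<(2N+1)c_1^2/J$. With $\gamma_1=Y(\psi_0)/\Omega_0$, set

$$v_R=\left(\frac{\gamma_1^2}{L_0}\right)^{1/3},\qquad \mu=\frac{\gamma_1}{c_1^2v_R}.$$

Then $\mu\to0$, $\gamma\sim\gamma_1$, $L\to L_0$, and (15) holds. By (16), $c_s^2=dp/d\rho\to c_1^2$ uniformly. Hence $k\theta\to0$ and

$$K(v_R)\to\frac1{c_1^2}\int_0^1t^2(1-t^2)^{N-1}dt=\frac{J}{(2N+1)c_1^2}.$$

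Criterion (17) is satisfied, and (10) gives $R/R_h\to1$. This proves (b). For these stars $E^2/Y=O(\mu)$, so the charge is a vanishing fraction of the extremal charge.

### D. Stratified stars

Let $p=c^2(\rho-\rho_*)$, where $\rho_*$ is a composition variable carried by each fluid element. Then $c_s=c$, and any equilibrium profile is realised by taking $\rho_*=\rho-p/c^2$.

For $\delta>0$, prescribe $\varrho=A_\delta(v+\delta)$. The relation between $\varrho$ and $F$ is solved by

$$F^{-N}=\frac{2N}{u^N}\int_v^1\frac{t(1-t^2)^{N-1}}{\varrho(t)}\,dt .$$

The normalisation $F(0)=1$ fixes $A_\delta$, and $A_\delta\to2NJ$ as $\delta\to0$.

The right side is a weighted mean of the strictly decreasing function $1/\varrho$ over $[v,1]$. Consequently $\phi=(F^{N+1}/\varrho-F)/u$ is smooth and positive on $[0,1]$. By dominated convergence,

$$K(0)=\frac{1}{c^2A_\delta^2}\int_0^1\frac{t^2(1-t^2)^{N-1}}{(t+\delta)^2}\,dt\ \longrightarrow\ \frac{1}{4N^2Jc^2}\qquad(\delta\to0).$$

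Given $L_0$ as in (c), fix $\delta$ so that $L_0K(0)<1$. Replace $\phi$ by a polynomial so close to it in $C^1[0,1]$ that the inequalities $\phi>0$, $\varrho_v>0$ and $L_0K(0)<1$ persist.

Finally set $v_R=(\gamma_0^2/L_0)^{1/3}$ and let $\psi_0\to\infty$. Then (15) and (17) hold. Also $dp/d\rho=O(\theta)$, so it is eventually below $c^2$. Together with (10), this proves (c) and completes the proof of Theorem 1. ∎

## V. The limiting redshift

No ansatz or equation of state is assumed in this section.

**Theorem 2.** *If $D=2N+1$, every sequence of admissible stars with $z\to\infty$ satisfies*

$$\limsup\,(1+z)^3\gamma^2\le4N^2Jc^2,\tag{18}$$

*and the constant is optimal. If $D\ge2N+2$, the redshift of admissible stars is bounded.*

*Proof.* Consider a sequence with $v_R\to0$ in any dimension $D\ge2N+1$. When $D\ge2N+2$, equations (8) and (9) give $\gamma\ge u_R/(4N)$, so $L\to\infty$. When $D=2N+1$, there is nothing to prove if $L\to0$. In either case we may pass to a subsequence on which $L$ tends to its upper limit and is bounded away from zero. Then

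$$v_R^2/\gamma=(v_R/L)^{1/2}\to0.\tag{19}$$

By (5) and (8), both $\chi$ and $y$ increase outwards, so $\chi\le1$ and $y\le v_R$. Put $\mathcal N=R^{n-1}W_\psi(\psi_R)$, so that $\mathcal N\gamma=R^{n+1}H_R$. From (3) and condition 3,

$$r^{n-1}W_\psi\le\mathcal N\left(\frac u{u_R}\right)^{(n-1)/2},\qquad r^nY\le\frac{R^nY_R}{u_R^{n/2}},\qquad \frac Y\Omega\le\frac{Y_R}{\Omega_R}.\tag{20}$$

Integrating the isotropy equation inwards gives $G\le H_R+Y-Y_R\le Y$.

Insert $\zeta=r^{n+1}$ in (7), and use $w\,dr=nW_\psi v^2\,d\ln\chi/r$. Discard the non-negative term $(4h+2\psi)Y_\psi/W_\psi$ of $V$. Stability then implies $I_0\le I_1+I_2+I_3$, where

$$I_0=\int\frac{r^{n+3}G^2}{W_\psi}\,d\chi,\qquad I_1=(n+1)^2c^2\int r^{n-1}W_\psi\,y^3v\,d\ln\chi,$$

$$I_2=2(N-1)\int\frac{r^{n+1}v^2G^2}{\Omega}\,d\chi,\qquad I_3=\int r^{n+1}y^2E^2d\chi+\int\chi y^2r^{1-n}d(q^2).$$

All integrals run from the centre to the surface.

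*The term $I_2$.* Since $v\le\min(1,v_R/\chi)$, we have $\int v^2d\chi\le2v_R$. With $G\le Y$, (8) and (20), this gives $I_2=O(\mathcal N\gamma^2v_R)$.

*The term $I_3$.* Integrate the second integral by parts. The resulting term $-\int r^{n+1}E^2d(\chi y^2)$ outweighs the first integral. Therefore

$$I_3\le v_R^2\left[R^{n+1}E_R^2+(n-1)\int_0^Rr^nE^2dr\right]=O(\mathcal N\gamma v_R^2),$$

by condition 4 and (20). By (19), both $I_2$ and $I_3$ are at most $o(\mathcal N\gamma^2)$.

*The term $I_0$.* Fix a small $\delta>0$ and put $r_1=(1-\delta)R$. On $[r_1,R]$ we have $\psi_R\le\psi\le r_1^{-2}$. Hence $W_\psi$ and $Y$ equal their surface values up to factors $1+O(\delta)+o(1)$, and (8) gives $h\ge\gamma/(3R^2)$.

Integrating the identity $(y^2)'=2\chi^2rh$ over this interval yields

$$v_R^2\ge\tfrac13\delta\gamma\,\chi(r_1)^2 .$$

By (19), $\chi(r_1)\to0$, so the measure $d\chi$ on $[r_1,R]$ has total mass tending to 1. On the same interval, (5) gives

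$$G\ge H_R-\int_{r_1}^R\frac{E^2}{r}\,dr\ge H_R(1-O(\delta)).$$

Since $\delta$ is arbitrary, $I_0\ge(1-o(1))\mathcal N\gamma^2$.

*The term $I_1$.* Let $B(v)=\int_0^v(1-t^2)^{(n-1)/2}dt$, so that $0\le B\le J$. Then

$$u^{(n-1)/2}y^3v\,d\ln\chi=u^{(n-1)/2}vy^2dy-y^3dB .$$

Integration by parts gives $-\int y^3dB\le Jv_R^3$. Using (20) and collecting the four estimates, we obtain

$$(1-o(1))\gamma^2\le(n+1)^2c^2\left[Jv_R^3+\int vy^2dy\right].\tag{21}$$

The last integral is at most $v_R^3/3$, so $L$ is bounded. For $D\ge2N+2$ this contradicts $L\to\infty$, which proves the second assertion.

For $D=2N+1$, boundedness of $L$ forces $\gamma\to0$. By (8) and (9), it follows that $\psi_R\to\infty$. At large $\psi$, the ratio $Y/W_\psi$ is asymptotic to a constant times a non-positive power of $\psi$. Hence, throughout the star,

$$v\,dy=\frac{G\,r\,dr}{W_\psi}\le\frac{Y}{W_\psi}\,r\,dr\le(2+o(1))\frac{\gamma}{R^2}\,r\,dr .$$

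Thus $\int vy^2dy=O(\gamma v_R^2)=o(\gamma^2)$. Since $n+1=2N$, inequality (21) becomes (18). Optimality follows from Theorem 1(c). ∎

For neutral stars in five dimensions, $\gamma=u_RR^2/(R^2+4\alpha u_R)$. In the families of Theorem 1 the radius depends continuously on $\psi_0$, so every sufficiently small radius occurs. The supremum of the redshift over admissible neutral stars of radius $R$ therefore satisfies

$$1+z_{\max}(R)\sim8\left(\frac{c^2}{3}\right)^{1/3}\left(\frac{\alpha}{R^2}\right)^{2/3}\qquad(R^2/\alpha\to0).\tag{22}$$

For $c=1$, equation (10) gives the corresponding distance from the horizon:

$$1-\frac{R_h}{R}\sim\frac1{32}\left(\frac{9R^2}{\alpha}\right)^{1/3}.$$

## VI. Discussion

The spheroidal solutions of [1] belong to the class (11)–(14), which is elementary in every Lovelock theory. In the critical dimension this class contains stars that are provably causal and radially stable at arbitrarily large redshift. Some have the original spheroidal geometry, and others approach their horizon. Neutral versions follow from the linear system (12), so the effect does not depend on charge.

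For $\alpha=0$, admissible five-dimensional stars have bounded redshift. For every $\alpha>0$ they do not. Causality and stability still matter, however. Wright's incompressible stars reach $1+z\sim4\alpha/R^2$ [13], whereas (22) shows that these two requirements lower the exponent from $1$ to exactly $2/3$.

The results have three limitations.

- The limiting statements are asymptotic in $R^2/\alpha$. They treat the theory as exact rather than as a truncated effective action.
- Only radial stability has been proved. Small five-dimensional Gauss–Bonnet black holes are unstable to non-spherical perturbations [23], and stars that share most of their exterior may inherit this instability.
- The constant in (18) is approached by stratified matter. For barotropic matter in five dimensions, the optimal constant is shown only to lie between $\frac{15}{2}c^2$ and $\frac{32}{3}c^2$.
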